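\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Generic unfoldings of tangential polycycles]{The generic unfoldings of tangential polycycles of planar Filippov systems in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bifurcation diagrams of planar Filippov systems have been obtained one singularity or one polycycle at a time, mostly in codimensions one and two. We treat all codimensions at once. For every $k$ we prove that, near tangential singularities and near polycycles through them, generic $k$-parameter families exhibit only finitely many bifurcation diagrams up to homeomorphism. These diagrams have semialgebraic models and are structurally stable. No assumption is made on the contact orders, the number of vertices or the degeneracy of the return map. The diagrams record all limit cycles and polycycles, and the separatrix connections up to any prescribed length. The bound on the length cannot be removed in general. It is unnecessary for monodromic polycycles through visible folds and two-folds, whose complete diagrams therefore form a finite list in each codimension.
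\end{abstract}

\maketitle

\section{Introduction}

The bifurcation theory of planar Filippov systems \cite{F} has advanced by increasing codimension. Kuznetsov, Rinaldi and Gragnani \cite{KRG} catalogued the one-parameter bifurcations. Guardia, Seara and Teixeira \cite{GST} continued with local bifurcations of codimension two, and Freire, Ponce and Torres \cite{FPT} analyzed the critical crossing cycle. Novaes, Teixeira and Zeli \cite{NTZ} then unfolded an orbit joining a visible two-fold singularity to itself. They constructed a submersion from a neighborhood of the system to $\R^2$ and a partition of $\R^2$ from which the singular points, cycles and connections can be read. They proposed general polycycles as the next problem.

Andrade, Gomide and Novaes \cite{AGN} attached a system of crossing equations to a polycycle and solved it for further polycycles of codimension two. For more degenerate singularities and loops, the known results concern stability and the numbers of cycles produced by suitable perturbations, see \cite{Sa,NS,FC1,FC2,CFL}. We know of no description of bifurcation diagrams in arbitrary codimension. In particular, it has not been known whether the classification in a given codimension is a finite task.

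For smooth vector fields on the sphere, Arnold \cite{AAIS} conjectured that generic $k$-parameter families are weakly structurally stable and have finitely many local bifurcation diagrams. Ilyashenko, Kudryashov and Schurov \cite{IKS} found numerical invariants already for $k=3$. The general positive results in the smooth theory bound the number of limit cycles and do not describe the diagrams. They are due to Ilyashenko and Yakovenko \cite{IY} and Kaloshin \cite{Ka} for elementary polycycles. A solution of the Hilbert--Arnold problem, based on the announced finiteness of the Hilbert numbers, is given in \cite{Gu}.

Our purpose is to prove finiteness and stability of the diagrams for the bifurcations caused by the discontinuity alone, that is, away from the equilibria of the two vector fields. The result covers tangential singularities of any order, grazing loops, and polycycles with any number of such vertices. As in \cite{NTZ}, a diagram describes the singular points, the closed orbits and the separatrices, together with their relative positions.

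The main step replaces a system by polynomial data whose closed orbits and separatrices pass through exactly the same points. This is done by Hermite interpolation at nodes that depend on the interpolating polynomials themselves, and the resulting fixed point equation defines a submersion. The tools are classical. Working modulo a power of an ideal is the method of finite determinacy of Tougeron and Mather, which is also used for limit cycles in \cite{Gu}. Lemma \ref{L3} follows a scheme of Tougeron \cite{To}, and the passage from a stratification to topological types is that of Thom and Mather \cite{GWPL}. The closed orbit systems below extend the crossing systems of \cite{AGN}.

Section \ref{basic} fixes the terminology, and Section \ref{main} states the results. Theorem \ref{TA} gives the semialgebraic model, Theorem \ref{TB} the classification of generic families, and Theorem \ref{TC} the complete diagrams of monodromic polycycles. Section \ref{prelim} prepares the proofs, which occupy Sections \ref{pA}, \ref{pB} and \ref{pC}. Section \ref{example} shows that the bound on the length of connections is needed, and Section \ref{concl} lists what remains open.

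\section{Basic notions on Filippov systems}\label{basic}

Smooth means $C^\infty$. Let $U\subset\R^2$ be open and let $h:U\to\R$ be smooth with $0$ as a regular value. Put $\Sigma=h^{-1}(0)$ and $M^\pm=\{\pm h>0\}$. Let $\Omega$ be the space of pairs $Z=(X,Y)=(Z^+,Z^-)$ of smooth vector fields on $U$, with the topology of uniform convergence of all derivatives on compact sets. The system $Z$ follows $X$ in $M^+$, $Y$ in $M^-$, and Filippov's convention on $\Sigma$.

A point of $\Sigma$ is a \emph{crossing} point if $Xh\,Yh>0$, a \emph{sliding} point if $Xh<0<Yh$, an \emph{escaping} point if $Yh<0<Xh$, and a \emph{tangency} point if $Xh\,Yh=0$. In coordinates $(x,y)$ with $y=h$, the motion on the sliding and escaping regions is
\[
\dot x=\frac{\det(X,Y)}{Yh-Xh},
\]
and its rest points are the \emph{pseudo-equilibria}. By a \emph{singular point} we mean a tangency point or a pseudo-equilibrium at which neither $X$ nor $Y$ vanishes. The \emph{contact order} of $Z^\e$ at $p\in\Sigma$ is the least $j\ge1$ with $(Z^\e)^jh(p)\ne0$. A contact of order two is a \emph{fold}, and it is \emph{visible} if $\e(Z^\e)^2h(p)>0$.

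A \emph{$k$-parameter family} is a smooth map $(\la,p)\mapsto Z_\la(p)$ on $\Lambda\times U$, with $\Lambda\subset\R^k$ open. With the same kind of topology, families form a Baire space. A map defined on an open subset of $\Omega$ is \emph{smooth} if all its iterated directional derivatives exist and are continuous. The implicit function theorem holds for a finite-dimensional unknown with parameters in $\Omega$, see \cite{Gl}.

\subsection{Graphics}
A \emph{regular arc} is a nonconstant compact solution arc whose interior meets $\Sigma$ in finitely many points, all of them crossing points. A \emph{closed regular orbit} is a periodic orbit that meets $\Sigma$ only at crossing points. A \emph{connection} is a regular arc whose ends are singular points.

A \emph{graphic} $\Gamma$ is a connected union of finitely many singular points, its \emph{vertices}, and of finitely many connections between them. A single singular point is a graphic. So are the simple two-fold cycle of \cite{NTZ}, grazing loops, and polycycles through tangential singularities as in \cite{AGN}.

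\section{Main results}\label{main}

\subsection{Portraits}
Let $\Gamma$ be a graphic of $Z_0$ with vertices $p_1,\dots,p_m$. Choose a short open segment $S_i\subset\Sigma$ around each $p_i$. For each connection $\gamma$ choose a short open segment $S_\gamma$, disjoint from $\Sigma$, that cuts $\gamma$ transversally. We call the $S_\gamma$ \emph{sections}, and we orient all segments. Let $\A$ be a neighborhood of $\Gamma$ that is small compared with the segments, and let $Z$ be close to $Z_0$. A \emph{step} is a regular arc of $Z$ in $\A$ that meets the segments exactly at its two ends.

Fix $N\ge1$. A point of a segment is \emph{marked} if it is singular, or lies on a regular arc of at most $N$ steps that starts or ends at a singular point, or lies on a closed regular orbit of at most $N$ steps. The \emph{$N$-portrait} of $Z$ in $\A$ consists of:
\begin{itemize}
\item[(P1)] the order of the marked points on each segment and the steps between marked points, with the field used at each end;
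\item[(P2)] the signs of $Xh$ and $Yh$ at the marked points of each $S_i$ and on the complementary intervals, and the direction of motion on the sliding and escaping intervals;
\item[(P3)] the contact orders at the tangency points and the multiplicities of the pseudo-equilibria;
\item[(P4)] for each marked closed orbit, its multiplicity and the sign of the first nonzero Taylor coefficient of its displacement function at each of its marked points.
\end{itemize}
Portraits are compared as labelled combinatorial objects.

\subsection{The semialgebraic model}
In Subsection \ref{systems} we attach to $\Gamma$ and $N$ finitely many systems of equations. We call $\Gamma$ \emph{$N$-finite} if each of them has finite multiplicity at the origin. This fails only in infinite codimension.

\begin{mtheorem}\label{TA}
Let $\Gamma$ be an $N$-finite graphic of $Z_0$, and let $\A$ be a sufficiently small neighborhood of $\Gamma$. Then there exist a neighborhood $\V$ of $Z_0$, a smooth submersion $R:\V\to\R^D$ and a finite partition of $\R^D$ into semialgebraic sets with the following property. Two systems of $\V$ have the same $N$-portrait in $\A$ if and only if their images under $R$ lie in the same set of the partition.
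\end{mtheorem}

The map $R$ plays the role of the map $\eta$ of \cite{NTZ}. A local section of $R$ is a $D$-parameter unfolding with a semialgebraic diagram, and the diagram of every other unfolding is induced from it by the smooth map $\la\mapsto R(Z_\la)$.

\subsection{Bifurcation diagrams}
Let $\Gamma$ be an $N$-finite graphic of $Z_{\la_0}$. The \emph{$N$-diagram} of the family at $(\la_0,\Gamma)$ is the germ at $\la_0$ of the partition of $\Lambda$ by $N$-portraits in a small neighborhood of $\Gamma$. Two diagrams are \emph{equivalent} if a germ of homeomorphism takes one to the other and preserves the portraits.

\begin{mtheorem}\label{TB}
Fix $k$. There exist a residual set of $k$-parameter families and, for each $N$, a finite list $\mathcal L(k,N)$ of germs of semialgebraic partitions of $(\R^k,0)$, labelled by portraits, with the following property. For every family in the residual set, every $\la_0\in\Lambda$, every graphic $\Gamma$ of $Z_{\la_0}$ and every $N$:
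\begin{itemize}
\item[$(a)$] $\Gamma$ is $N$-finite and has at most $k+1$ vertices and $k$ connections;
\item[$(b)$] the $N$-diagram at $(\la_0,\Gamma)$ is equivalent to a member of $\mathcal L(k,N)$;
\item[$(c)$] every sufficiently close family has an equivalent $N$-diagram, in a fixed neighborhood of $\Gamma$, at some parameter value close to $\la_0$;
\item[$(d)$] for $\la$ close to $\la_0$, the closed regular orbits near $\Gamma$, and the regular arcs of all simple closed trajectories near $\Gamma$, have at most $3k+3$ steps. The number of closed regular orbits near $\Gamma$ is bounded by a constant that depends only on $k$.
\end{itemize}
\end{mtheorem}

In $(d)$ the closed trajectories may contain sliding and escaping arcs. Hence the $(3k+3)$-portrait contains all crossing limit cycles and all polycycles. It also contains all cycles with sliding arcs only, or with escaping arcs only, because their regular arcs start or end at tangency points.

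Section \ref{example} exhibits a graphic whose unfolding has connections of unbounded length. This does not happen for polycycles made of the singularities studied in \cite{NTZ}. Call $\Gamma$ a \emph{monodromic fold polycycle} if:
\begin{itemize}
\item it consists of distinct tangency points $p_1,\dots,p_m$ and of one connection from each $p_i$ to $p_{i+1}$, with indices modulo $m$;
\item every field that is tangent to $\Sigma$ at a vertex has a visible fold there;
\item regular arcs of $Z_0$ define a first return map on one side of $\Gamma$.
\end{itemize}
The return map may be degenerate to any order.

\begin{mtheorem}\label{TC}
Let $\Gamma$ be a monodromic fold polycycle of $Z_0$ with $m$ vertices. For $Z$ close to $Z_0$, every connection and every closed regular orbit near $\Gamma$ has at most $2m$ steps. Consequently, in generic $k$-parameter families, the diagrams of such polycycles, with all singular points, closed regular orbits and connections recorded, are structurally stable and finite in number up to equivalence.
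\end{mtheorem}

\section{Preliminary results}\label{prelim}

Throughout this section $\Gamma$ is a graphic of $Z_0$. Each segment carries a coordinate $z\in(-\delta,\delta)$ that vanishes on $\Gamma$.

\subsection{Local data}
Near $p_i$ take coordinates $(x,y)$ with $y=h$ and $p_i=(0,0)$, and let $z=x$ on $S_i$. For $\e=\pm$ choose a small flow box of $Z_0^\e$ around $p_i$. For $Z$ close to $Z_0$, let $H_i^\e$ be the first integral of $Z^\e$ that agrees with a fixed coordinate on the entry side of the box. We choose this coordinate so that $H_i^\e(p_i)=0$ for $Z=Z_0$ and
\begin{equation}\label{ham}
Z^\e=\omega\,(\partial_yH_i^\e,-\partial_xH_i^\e),\qquad\omega>0 .
\end{equation}
Put
\[
f_i^\e(z)=H_i^\e(z,0),\qquad q_i^\e(z)=\partial_yH_i^\e(z,0),\qquad
\Delta_i=(f_i^+)'q_i^--(f_i^-)'q_i^+ .
\]
On $S_i$, the functions $Xh$, $Yh$ and $\det(X,Y)$ are positive multiples of $-(f_i^+)'$, $-(f_i^-)'$ and $\Delta_i$.

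At most one connection leaves $p_i$ along $Z_0^\e$, and at most one arrives along it. The \emph{channel} $(i,\e)$ is the part of the box in $\overline{M^\e}$, prolonged by thin tubes along these connections up to their sections. The function $H_i^\e$ extends along orbits to the channel, and we call its value the \emph{level}. Let $f_\gamma^-$ and $f_\gamma^+$ be the levels on $S_\gamma$ in the channels where $\gamma$ starts and ends. They have nonzero derivatives.

Thus every segment $S$ has two \emph{sides} $\sigma=(S,\pm)$. A side belongs to a channel $C(\sigma)$ and carries a function $f_\sigma$. The opposite side is denoted by $\bar\sigma$. The \emph{data} of $Z$ are
\[
\f(Z)=(f_\sigma,\ q_i^\pm).
\]
They depend smoothly on $Z$, and $f_\sigma(0)=0$ for $Z=Z_0$.

\begin{lemma}\label{L1}
For every $r$, the map that sends $Z$ to the $r$-jets at $0$ of all components of $\f(Z)$ is a submersion at $Z_0$.
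\end{lemma}
\begin{proof}
Let $K$ be supported in a very small neighborhood of $p_i$. Replace $H_i^\e$ by $H_i^\e+aK$ in \eqref{ham}, with $a$ small and $\omega$ unchanged. The new field agrees with $Z_0^\e$ outside the support of $K$, and its normalized first integral is $H_i^\e+aK$. Only $f_i^\e$ and $q_i^\e$ change. If $K=x^j$ near $p_i$, then $az^j$ is added to $f_i^\e$. If $K=x^jy$, it is added to $q_i^\e$.

Now take a small flow box, disjoint from $\Sigma$, on a connection $\gamma$ just before or just after $S_\gamma$. Use coordinates $(t,s)$ in which the field is $\partial_t$ and $s$ is the level. Add $a\beta(t)s^j\partial_s$, cut off in $s$, where $\beta$ is a bump function of integral one. This changes only one of the functions $f_\gamma^\pm$, and its derivative with respect to $a$ is, up to sign, its $j$-th power. These powers span all jets.
\end{proof}

Assume now that all contact orders at the vertices are finite. The channel $(i,\e)$ is \emph{transversal} if $(f_i^\e)'(0)\neq0$ for $Z_0$, and \emph{tangent} otherwise. In a tangent channel $q_i^\e(0)\ne0$, and we denote its sign by $\kappa$. The \emph{shape} of $\Gamma$ consists of the incidence of sides and channels, the kind of each channel, and the signs $\kappa$.

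Given a shape, a number $\delta$, and arbitrary data $\f$ on $[-\delta,\delta]$, we define \emph{formal steps}. A formal step in the channel $(i,\e)$ is an ordered pair of points on sides of this channel that have the same level $\ell$ and obey the following rule.
\begin{itemize}
\item In a transversal channel, one point lies on $S_i$ and the other on the section $S_\gamma$ of the channel, and they are ordered as along $\gamma$.
\item In a tangent channel, give the point $z\in S_i$ the position $t=z$. Give the points of the incoming section the position $-\kappa\delta$, and those of the outgoing section the position $\kappa\delta$. The two positions must satisfy $\kappa t_1<\kappa t_2$ and
\begin{equation}\label{rule}
\e\kappa\,(\ell-f_i^\e(t))>0\quad\text{for all $t$ strictly between $t_1$ and $t_2$.}
\end{equation}
\end{itemize}

\begin{lemma}\label{L2}
Let $\delta$ be small, let $\A$ be small compared with $\delta$, and let $Z$ be close to $Z_0$. Then every step of $Z$ is a formal step of $\f(Z)$, and every formal step whose ends are close enough to $0$ is a step.
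\end{lemma}
\begin{proof}
For a transversal channel this is the flow box theorem. In a tangent channel we may take a box over $|x|\le\rho$, with $\rho>\delta$, in which $\partial_yH_i^\e$ has the sign $\kappa$. An orbit of $Z^\e$ with small level $\ell$ is a graph over $[-\rho,\rho]$, described in the direction $\kappa$. Its ordinate has the sign of $\kappa(\ell-f_i^\e(x))$. So it lies in $M^\e$ exactly where the inequality in \eqref{rule} holds.

For $Z_0$, the function $f_i^\e$ has no zero in $0<|x|\le\rho$ if $\rho$ is small. Hence, for $Z$ close to $Z_0$ and $\ell$ small, the orbit does not meet $\Sigma$ over $\delta\le|x|\le\rho$. At an end of the box that carries a connection, the orbit lies in $M^\e$ and continues to the section. At any other end it is outside $\A$. Finally, an arc whose ends are close to $0$ stays close to $\Gamma$.
\end{proof}

The \emph{formal portrait} $\Pi_N(\f,\delta)$ is defined like the $N$-portrait, using formal steps and using $-(f_i^+)'$, $-(f_i^-)'$, $\Delta_i$ in place of $Xh$, $Yh$, $\det(X,Y)$. Displacement functions are obtained by solving the equalities of levels along a closed orbit.

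\subsection{Orbit systems}\label{systems}
A \emph{word} is a sequence of sides $\sigma_0,\dots,\sigma_n$ such that $C(\sigma_j)=C(\bar\sigma_{j+1})$. We associate to it the equations
\begin{equation}\label{level}
f_{\sigma_j}(z_j)-f_{\bar\sigma_{j+1}}(z_{j+1})=0,\qquad 0\le j<n .
\end{equation}
They hold along a regular arc, in either direction of time, that leaves $z_j$ through $\sigma_j$ and reaches $z_{j+1}$ through $\bar\sigma_{j+1}$. The \emph{orbit systems} are the following square systems, with $n\le N$.
\begin{itemize}
\item \emph{Open systems.} Here $n\ge0$, and $\sigma_0$ is a side of some $S_i$. We add to \eqref{level} one equation $\theta(z_0)=0$, where $\theta$ is $(f_i^+)'$, $(f_i^-)'$ or $\Delta_i$.
\item \emph{Closed systems.} Here $n\ge1$, $\sigma_n=\sigma_0$ and $z_n=z_0$. Whenever $\sigma_j=\bar\sigma_{j+1}$, we replace the $j$-th equation by $f_{\sigma_j}[z_j,z_{j+1}]=0$, where
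\[
f[z,z']=\frac{f(z)-f(z')}{z-z'}
\]
is the divided difference, extended smoothly to the diagonal.
\end{itemize}
We write $E(\f)$ for the vector of left-hand sides of an orbit system $E$. Every marked point of a formal portrait is a coordinate of a solution of an orbit system. The systems may also have solutions that are not orbits, and this causes no harm.

The \emph{multiplicity} of $E$ is the dimension of the quotient of $\R[[z]]$ by the Taylor series of $E(\f(Z_0))$. It may be zero. The graphic is \emph{$N$-finite} if all these multiplicities are finite, and then all its contact orders are finite. Other choices of coordinates, sections and first integrals change the variables and multiply the equations by units. So the multiplicities do not depend on these choices.

Let $J^r$ be the space of $r$-jets of data with $f_\sigma(0)=0$ for all $\sigma$. Let $\mm$ be the maximal ideal of $\R[[z]]$. By Nakayama's lemma, an ideal $I$ has codimension at least $r$ if and only if $I+\mm^r$ has. This is an algebraic condition on the $(r-1)$-jets of the generators. Hence the data for which some orbit system has multiplicity at least $r$ are described by an algebraic set $\Xi_r\subset J^r$.

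\begin{lemma}\label{L3}
The codimension of $\Xi_r$ in $J^r$ tends to infinity with $r$.
\end{lemma}
\begin{proof}
We work over $\C$, since the real codimension is at least the complex one. We first show that every $r$-jet, $r\geq1$, extends to polynomial data for which all multiplicities are finite.

Add to each component a term $z^{r+1}g(z)$ with $\deg g<N$, and let $G$ be the space of all coefficients of these polynomials $g$. For a generic point of $G$, each $f_\sigma$ has degree at least two and no $\Delta_i$ vanishes identically. The open systems then have finitely many solutions, because they are triangular.

Consider a closed word, that is, one with $\sigma_n=\sigma_0$, and let $S^j$ be the segment of $\sigma_j$. Call a solution of the undivided equations \eqref{level} with $z_n=z_0$ \emph{simple} if the $z_j$ are nonzero and the $n$ pairs $(S^j,z_j)$ are distinct. At such a point the $2n$ values $f_{\sigma_j}(z_j)$, $f_{\bar\sigma_j}(z_j)$ can be prescribed independently by varying the $g$'s. So \eqref{level} imposes $n$ independent affine conditions on $G$. The variety of pairs formed by a point of $G$ and a simple solution therefore has dimension $\dim G$. Thus, for a generic point of $G$, the closed words of length at most $N$ have finitely many simple solutions in all.

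Suppose that, for such data, a closed system has a curve of solutions. Each of its equations leaves finitely many values for either of its variables once the other is fixed. Hence no coordinate is constant on an irreducible curve of solutions. Choose a point of the curve whose coordinates are nonzero, are not critical points of any $f_\sigma$, and are not coordinates of simple solutions.

Form the graph whose vertices are the pairs (channel, level) and whose edges are the pairs $(S,z)$. The edge $(S,z)$ joins the two vertices $(C(\sigma),f_\sigma(z))$, $\sigma=(S,\pm)$. Our solution is a closed walk in this graph. The walk never turns back along the edge it has just used. Indeed, this would mean $\sigma_j=\bar\sigma_{j+1}$ and $z_j=z_{j+1}$, and the divided difference would give $f_{\sigma_j}'(z_j)=0$. So a shortest part of the walk between two visits to the same vertex has distinct edges. It is a simple solution, which is a contradiction. The closed systems therefore have finitely many solutions, and the extension exists.

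Now let $\pi:J^{r'}\to J^r$ be the truncation, so that $\Xi_{r'}\subset\pi^{-1}(\Xi_r)$. For each irreducible component $V$ of $\Xi_r$, extend one point of $V$ as above. For $r'$ large, this shows that the irreducible set $\pi^{-1}(V)$ is not contained in $\Xi_{r'}$. Hence $\operatorname{codim}\Xi_{r'}>\operatorname{codim}\Xi_r$, unless $\Xi_r$ is already empty.
\end{proof}

\subsection{Reduction to polynomial data}
We use two classical facts.

\emph{Division} \cite{Ma}. Fix $n$ and a compact interval. There are continuous linear maps that assign to each smooth function $\psi$ supported in this interval two smooth functions $Q(z,w)$ and $\varrho(z,w)$, where $w\in\R^n$ is small and $\varrho$ is a polynomial in $z$ of degree less than $n$, such that
\[
\psi(z)=Q(z,w)\,(z^n+w_1z^{n-1}+\dots+w_n)+\varrho(z,w).
\]

\emph{Finite families} \cite{dJP}. Let $E(z;P)$ be an analytic family of square systems such that $E(\cdot\,;P_0)$ has multiplicity $\mu<\infty$ at $0$. The quotient of the ring of analytic germs at $(0,P_0)$ by the components of $E$ is a free module of rank $\mu$ over the germs in $P$. For $P$ close to $P_0$, the system has exactly $\mu$ complex solutions near $0$, counted with multiplicity. Their $j$-th coordinates are the roots of the characteristic polynomial $\chi_j(\cdot\,;P)$ of multiplication by $z_j$. By the Cayley--Hamilton theorem, $\chi_j(z_j;P)$ lies in the ideal generated by the components of $E$.

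Suppose that all orbit systems of $\Gamma$ have multiplicity less than $r$. Let $d$ be $r$ times the total number of unknowns in the orbit systems. Let $\PP$ be the space of data whose components are real polynomials of degree less than $3d$.

\begin{proposition}\label{P4}
There exist a smooth submersion $R$ from a neighborhood of $Z_0$ to $\PP$ and, for each segment $S$, a real monic polynomial $W_S$ of degree $d$, depending continuously on $Z$ and equal to $z^d$ for $Z=Z_0$, with the following property. Let $\delta$ be small, let $Z$ be close enough to $Z_0$, and put $P=R(Z)$. Then, for smooth functions of variables in $[-\delta,\delta]$:
\begin{itemize}
\item[$(i)$] each component of $\f(Z)-P$ defined on $S$ is divisible by $W_S^3$;
\item[$(ii)$] if the unknown $z_j$ of an orbit system $E$ runs over $S$, then $W_S(z_j)$ lies in the ideal generated by the components of $E(P)$;
\item[$(iii)$] $E(\f(Z))=(\mathrm{Id}+B)\,E(P)$ for a smooth matrix function $B$ with $\|B\|<1$.
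\end{itemize}
Moreover, $R(Z_0)$ is the Taylor polynomial $P_0\in\PP$ of $\f(Z_0)$.
\end{proposition}
\begin{proof}
Let $I$ be the ideal of an orbit system of $\f(Z_0)$ in $\R[[z]]$. Then $\mm^r\subset\mm I$. Changing the data by terms divisible by $z^{2d}$ changes the equations by elements of $\mm^{2d-1}\subset\mm I$, and so does not change $I$. This applies to $P_0$, and to $P_0+P'$ for every $P'$ in the subspace $\PP'\subset\PP$ of data divisible by $z^{2d}$.

For $P\in\PP$ close to $P_0$, multiply together the polynomials $\chi_j(z;P)$ of all unknowns, in all orbit systems, that run over $S$. Multiply by a power of $z$ to reach degree $d$, and call the result $W_S(z;P)$. It depends analytically on $P$ and satisfies $(ii)$ on a fixed neighborhood of $(0,P_0)$. If $P=P_0+P'$ with $P'\in\PP'$ small, each system has the same multiplicity at the origin as for $P_0$, so it has no other solution near the origin. Therefore
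\begin{equation}\label{flat}
W_S(z;P_0+P')=z^d\qquad\text{for small }P'\in\PP'.
\end{equation}

Cut off the data outside a fixed small interval. Divide each component of $\f(Z)$ defined on $S$ by $W_S(\cdot\,;P)^3$, and let $\Phi(Z,P)\in\PP$ be the collection of remainders. The map $\Phi$ is smooth, and $\Phi(Z,P_0)$ is the Taylor polynomial of $\f(Z)$. We solve
\begin{equation}\label{fixed}
P=\Phi(Z,P)
\end{equation}
near $(Z_0,P_0)$. Let $L=\partial_P\Phi(Z_0,P_0)$. Differentiating the identity $\psi=QW_S^3+\varrho$ with respect to $P$ gives
\[
\dot\varrho=-3Qz^{2d}\,\dot W_S-z^{3d}\dot Q .
\]
So $L$ takes values in $\PP'$. By \eqref{flat}, $L$ vanishes on $\PP'$. Hence $L^2=0$, and $\mathrm{Id}-L$ is invertible. The implicit function theorem gives a smooth solution $P=R(Z)$ of \eqref{fixed}, with
\[
dR(Z_0)=(\mathrm{Id}-L)^{-1}\partial_Z\Phi(Z_0,P_0).
\]
This map is onto by Lemma \ref{L1}. We set $W_S=W_S(\cdot\,;R(Z))$. Then $(i)$ is \eqref{fixed}.

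For $(iii)$, write $W_j$ for the value of the appropriate $W_S$ at $z_j$. We claim that each component of $E(\f(Z))-E(P)$ is a combination of the products $W_jW_l$, with coefficients that are smooth in $z$ and continuous in $(z,Z)$. For the equations \eqref{level} this follows from $(i)$. For the equations $\theta=0$ it follows from $(i)$ and from $(QW^3)'=W^2(Q'W+3QW')$. For divided differences it follows from
\[
(QW^3)[z,z']=Q[z,z']\,W(z')^3+Q(z)\,W[z,z']\,\big(W(z)^2+W(z)W(z')+W(z')^2\big).
\]
Apply $(ii)$ to one factor of each product. This gives the identity in $(iii)$. The other factor shows that $B=0$ at $z=0$, $Z=Z_0$. So $\|B\|<1$ if we first take $\delta$ small and then $Z$ close to $Z_0$.
\end{proof}

\section{Proof of Theorem \ref{TA}}\label{pA}

Take $R$ from Proposition \ref{P4}. Fix a small $\delta$, then $\A$, and then a small neighborhood $\V$ of $Z_0$. Let $Z\in\V$, $\f=\f(Z)$ and $P=R(Z)$. Call the real roots of the polynomials $W_S$ \emph{nodes}. They are as close to $0$ as we wish. We prove that
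\begin{equation}\label{same}
\Pi_N(\f,\delta)=\Pi_N(P,\delta),
\end{equation}
and that the marked points are the same on both sides.

By $(iii)$, each orbit system has the same solutions for $\f$ and for $P$. By $(ii)$, their coordinates are nodes. So all marked points of either portrait are nodes. By $(i)$, $\f$ and $P$ take equal values at the nodes.

Apply $(iii)$ to the open systems with $n=0$. Each of the functions $(f_i^\pm)'$ and $\Delta_i$ for $\f$ is a positive multiple of the corresponding function for $P$. Hence they have the same signs everywhere, and the same zeros with the same orders. In particular the singular points and the crossing points are the same. The critical points of $f_i^\pm$ are also the same, and they are nodes.

Next we check that two nodes are joined by a formal step of $\f$ if and only if they are joined by one of $P$. Their levels agree, so only \eqref{rule} needs attention. Suppose that one of the two positions is an end $\pm\delta$ that carries a section. For $Z_0$ and $\ell=0$ the inequality is strict at this end, because the connection lies in $M^\e$. It is strict for $P_0$ too, because $f_i^\e$ and its Taylor polynomial have the same term of lowest order and $\delta$ is small. By continuity it is strict there for $\f$ and for $P$, at the level of any node. Now $f_i^\e$ is strictly monotone between consecutive critical points. If both positions lie in $S_i$, there is a critical point between them by Rolle's theorem. In all cases, therefore, \eqref{rule} holds if and only if it holds at the critical points strictly between $t_1$ and $t_2$. These are nodes, so the condition is the same for $\f$ and $P$.

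It follows that a chain of steps that makes a point marked for one of $\f$ and $P$ does so for the other. Thus the marked points coincide, and so do (P1), (P2) and (P3).

For (P4), consider a marked closed orbit of $P$. At its points all the functions $f_\sigma$ involved have nonzero derivatives, and the two arguments of each divided difference are distinct. So the local algebra of its orbit system is the quotient of the power series in any one unknown $z_j$ by the displacement function at that point. By $(ii)$, the multiplicity $\mu$ of the orbit is at most $d$, and $W_S$ vanishes to order at least $\mu$ at each point of the orbit. By $(i)$, $\f-P$ vanishes there to order at least $3\mu>\mu$. The two displacement functions thus have the same first nonzero Taylor term. This proves \eqref{same}.

Since the marked points are close to $0$, Lemma \ref{L2} shows that $\Pi_N(\f,\delta)$ is the $N$-portrait of $Z$ in $\A$.

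These portraits have at most $d$ marked points on each segment. By $(ii)$, all multiplicities in them are at most $d$, and the contact orders are at most $d+1$. Only finitely many portraits $\Pi$ satisfy these bounds. For each of them, the statement $\Pi_N(P,\delta)=\Pi$ is a first order formula in $\delta$ and the coefficients of $P$. By the Tarski--Seidenberg theorem \cite{BCR}, it defines a semialgebraic subset of $\PP\times(0,1)$. These subsets, together with the complement of their union, form a finite semialgebraic partition
\begin{equation}\label{partition}
\mathcal Q\ \text{ of }\ \PP\times(0,1),
\end{equation}
which depends only on $N$, $d$ and the shape. Its restriction to the chosen value of $\delta$ is the required partition of $\PP=\R^D$. \qed

\section{Proof of Theorem \ref{TB}}\label{pB}

We use Thom's transversality theorem in the following form. Let $F(Z,z)$ be a smooth map with values in a Euclidean space, defined for $Z$ in an open subset of $\Omega$ and $z$ in an open subset of $\R^n$. Suppose that $\partial_ZF$ is everywhere onto on a fixed finite-dimensional subspace of $\Omega$. Then, for a residual set of families, the map $(\la,z)\mapsto F(Z_\la,z)$ is transversal to a given submanifold wherever it is defined. Indeed, transversality on compact pieces is an open condition. It is dense by Sard's theorem, applied to the translations of the family by that subspace.

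We also need a countability remark. The \emph{type} of a graphic records its vertices, its connections and the sequence of fields used by each connection. There are countably many types. A graphic of a given type is determined by its vertices and by the times of flight of its smooth pieces. So the pairs $(Z,\Gamma)$ of that type form a subspace of some $\Omega\times\R^l$. This space is separable and metrizable, and therefore every open cover of any of its subsets has a countable subcover.

It is enough to construct the residual set for one $N$ at a time.

\medskip\noindent\emph{Proof of $(a)$.}
Fix a type with $m$ vertices and $e$ connections. By Lemma \ref{L3}, choose $r>k+m+e$ such that $\operatorname{codim}\Xi_r>k+m+e$. Let $(Z_0,\Gamma_0)$ be a pair of this type. Let $F(Z,z)$ be the collection of $r$-jets of $\f(Z)$ at variable points $z=(z_S)$, one on each of the $m+e$ segments. By Lemma \ref{L1}, the transversality theorem applies to $F$ near $(Z_0,0)$.

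If $(Z,\Gamma)$ is close to $(Z_0,\Gamma_0)$, then $\Gamma$ determines such a point $z$. Let $n_i$ be the sum of the two contact orders at its $i$-th vertex, minus $2$. The jet $F(Z,z)$ satisfies the following independent conditions.
\begin{itemize}
\item Each side of each section has the same level as the vertex of its channel. This gives $2e$ conditions.
\item At the $i$-th vertex, $n_i$ derivatives of the functions $f_i^\pm$ vanish. If $n_i=0$, then $\Delta_i$ vanishes.
\end{itemize}
A generic family avoids every semialgebraic set of jets whose codimension exceeds the number $k+m+e$ of variables $(\la,z)$. This excludes contact orders greater than $r$, and it gives
\begin{equation}\label{count}
e+\sum_{i=1}^m\big(\max\{n_i,1\}-1\big)\le k .
\end{equation}
Moreover, after subtracting the levels, the jet $F(Z,z)$ is not in $\Xi_r$. Hence the orbit systems of $\Gamma$ have multiplicity less than $r$.

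Countably many such neighborhoods cover all pairs of all types. So these conclusions hold for every graphic of every family in a residual set. By \eqref{count} we have $e\le k$, and $m\le e+1$ because $\Gamma$ is connected. This proves $(a)$.

Only finitely many shapes remain. The set $\Xi_r$ depends only on the incidence of sides and channels, so $r$ can be taken to depend only on $k$ and $N$. We obtain finitely many spaces $\PP$ and partitions $\mathcal Q$.

\medskip\noindent\emph{Proof of $(b)$.}
For each partition \eqref{partition}, fix a finite semialgebraic Whitney stratification $\mathcal S$ with connected strata that refines it \cite{BCR}. Call $\delta$ \emph{good} if the hyperplane $\PP\times\{\delta\}$ is transversal to all strata. All but finitely many $\delta$ are good.

Split the pairs $(Z,\Gamma)$ allowed by $(a)$ into countably many classes, according to the type, the shape and the multiplicities of all orbit systems. For a pair $(Z_0,\Gamma_0)$ in a class, apply Theorem \ref{TA} with a good $\delta$. We obtain $\A$, $\V$ and $R$.

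Let $(Z,\Gamma)$ be a pair of the same class that is close to $(Z_0,\Gamma_0)$, and let $z=(z_S)$ be the point determined by $\Gamma$. Each orbit system of positive multiplicity has a solution with coordinates $z_S$, of the same multiplicity as at $(Z_0,0)$. By $(iii)$ and the conservation of the number of solutions, it has no other solution. The systems of multiplicity zero have no solutions. Hence, as $Z'\to Z$, all marked points of $Z'$ tend to the points $z_S$, and the steps between them approach $\Gamma$. Thus, for $Z'$ close to $Z$, the $N$-portrait of $Z'$ in $\A$ is its $N$-portrait near $\Gamma$. In other words, the map $R$ built for $\Gamma_0$ also computes the $N$-diagrams at $\Gamma$.

Cover each class by countably many such neighborhoods. The map $R$ is a submersion and $\delta$ is good. So, for a residual set of families, each of the countably many maps
\[
\Psi(\la)=(R(Z_\la),\delta)
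\]
is transversal to all strata of $\mathcal S$ wherever it is defined. For such a family, every $N$-diagram is the germ at $\la_0$ of the pull-back of $\mathcal Q$ by one of these maps.

We now use a standard consequence of Thom's first isotopy lemma \cite{GWPL,GM}. Let $\Psi$ be transversal to a Whitney stratification, and let $\Psi(\la_0)$ lie in a connected stratum $T$ of codimension $c$. Then the germ of the pulled-back stratification is homeomorphic to the product of $\R^{k-c}$ with a normal slice of $T$, by a homeomorphism that respects the strata. Up to such a homeomorphism, the normal slice depends only on $T$.

Choose an affine normal slice for each stratum of codimension at most $k$ of each of our finitely many stratifications. The resulting products are semialgebraic, and they form the list $\mathcal L(k,N)$.

\medskip\noindent\emph{Proof of $(c)$.}
For a nearby family, the corresponding map $\Psi'$ is $C^1$-close to $\Psi$ near $\la_0$. So it meets the same stratum $T$ transversally at some $\la_0'$ close to $\la_0$. By Whitney's condition (a), it is transversal to all strata near $\la_0'$. Its diagram there is therefore equivalent to the same member of the list.

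\medskip\noindent\emph{Proof of $(d)$.}
For $\la$ close to $\la_0$, the function $Xh\,Yh$ has at most $n_i$ zeros in $S_i$. So $S_i$ contains at most $n_i+1$ maximal intervals of crossing points. All trajectories cross such an interval in the same direction, and the same is true of each section. By the Jordan curve theorem, a simple closed trajectory meets each of these intervals and sections at most once. By \eqref{count}, their number is at most
\[
e+\sum_{i=1}^m(n_i+1)\le k+2m\le 3k+2 .
\]
Hence closed regular orbits have at most $3k+2$ steps, and the regular arcs of a simple closed trajectory have at most $3k+3$. For $N=3k+3$, every closed regular orbit near $\Gamma$ contains a marked point. There are at most $(2k+1)d$ marked points, and $d$ is bounded in terms of $k$. \qed

\section{Proof of Theorem \ref{TC}}\label{pC}

Orient the sections so that the side of $\Gamma$ with the return map is the positive side. Fix a vertex, with incoming section $S^{\rm in}$ and outgoing section $S^{\rm out}$. We claim that, for $Z$ close to $Z_0$, there are thresholds $a\in S^{\rm in}$ and $b\in S^{\rm out}$ with the following properties.
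\begin{itemize}
\item[(1)] The regular arcs from $S^{\rm in}$ to $S^{\rm out}$ define an increasing map from points $z>a$ to points $z>b$. Each of them has at most two steps.
\item[(2)] A regular arc from $S^{\rm in}$ to a singular point near the vertex starts at some $z\le a$. A regular arc from such a singular point to $S^{\rm out}$ ends at some $z\le b$. Both have one step.
\end{itemize}
Here we consider only arcs that meet no section in their interior. Each field is transversal to $\Sigma$ or has a visible fold. So an orbit that leaves $\Sigma$ near the vertex does not return to $\Sigma$ there.

Suppose first that $\Gamma$ arrives along one field and leaves along the other, say along $Y$ and then $X$. The orbits from $S^{\rm in}$ reach $\Sigma$ monotonically on the set $\{Yh\ge0\}$. The orbits to $S^{\rm out}$ leave $\Sigma$ monotonically from the set $\{Xh\ge0\}$. Each of these sets is either the whole segment or a half-interval bounded by a fold. Since $Z_0$ has a return map, the half-intervals point in the same direction, say $x>0$. So the regular passages are those through the points $x>x_*$, where $x_*$ is the largest abscissa of a fold. All singular points satisfy $x\le x_*$. The two orbits through $x_*$ give $a$ and $b$.

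Suppose next that $\Gamma$ arrives and leaves along the same field, say $X$, which then has a visible fold. Let $a$ and $b$ be given by the orbit of $X$ through this fold. On one side of this orbit, the orbits of $X$ pass without meeting $\Sigma$. The other orbits from $S^{\rm in}$ meet $\Sigma$. There they either cease to be regular or enter $M^-$ and leave the neighborhood of $\Gamma$. The same holds backward in time from $S^{\rm out}$. The free side is the positive one, since $Z_0$ has a return map there. This proves the claim.

Consider a connection of $Z$ near $\Gamma$, and let $u_1,\dots,u_n$ be the coordinates of its successive intersections with the sections. The points $u_l$ and $u_{l+m}$ lie on the same section. By (1), the sign of $u_{l+m}-u_l$ does not depend on $l$. Suppose that $n>m$. At the initial vertex, (1) and (2) give $u_1\le b<u_{1+m}$. At the final vertex they give $u_n\le a<u_{n-m}$. These two signs are opposite, which is impossible. Hence $n\le m$, and the connection has at most $1+2(n-1)+1\le2m$ steps.

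A closed regular orbit meets each section once, so it also has at most $2m$ steps. In a generic $k$-parameter family, $m\le k$ by Theorem \ref{TB}$(a)$. Therefore the $(3k+3)$-portrait records all connections and all closed regular orbits. The last assertion follows from Theorem \ref{TB}$(b)$ and $(c)$. \qed

\section{An example with infinitely many connection loci}\label{example}

On an annulus around the unit circle, let $X$ be given in polar coordinates by $\dot r=1-r$, $\dot\theta=1$. Let $M^-$ consist of two small disks. One touches the circle from the outside at $p_1$, and the other touches it from the inside at $p_2\ne p_1$. Let $Y$ be transversal to $\Sigma$ at both points. Then $X$ has visible folds at $p_1$ and $p_2$, and the circle is a graphic with two vertices and two connections.

Every nearby field $X$ has an attracting hyperbolic closed orbit near the circle, if we disregard $\Sigma$. On a section just before $p_1$, let $s$ be a coordinate that vanishes on this orbit and increases outward. Let $\pi$ be the return map of $X$. Let $a$ and $b$ be the coordinates of the orbits that pass, in their next turn, through the folds near $p_1$ and $p_2$. An orbit misses the first disk when $s<a$ and the second when $s>b$. The perturbations of Lemma \ref{L1} move $a$ and $b$ independently. So $(a,b)$ are coordinates on the base of a generic two-parameter unfolding.

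If $b=\pi^n(a)>0$ with $n\geq1$, the separatrix of the first fold makes $n$ full turns and ends at the second fold. For every small $a>0$ and every $n\ge1$, this equation has a solution $b\in(0,a)$, by the intermediate value theorem. Thus infinitely many disjoint connection loci reach the origin. The partition by all connections is not finite, and so the bound $N$ cannot be dropped from Theorems \ref{TA} and \ref{TB}.

\section{Conclusion and Further Directions}\label{concl}

Near tangential singularities and polycycles through them, the classification of generic bifurcations of cycles is a finite problem in every codimension. Each diagram has a semialgebraic model and persists under perturbation of the family. For monodromic polycycles through visible folds and two-folds, the same is true of the complete diagram. The diagram of \cite{NTZ} is an instance with $m=1$ and $k=2$.

Several questions remain. We have proved that the lists $\mathcal L(k,N)$ are finite, but we have not enumerated them, and the bound in Theorem \ref{TB}$(d)$ is not explicit. Our equivalence preserves portraits, and we have not constructed homeomorphisms between phase planes. For graphics like that of Section \ref{example}, we do not decide whether the connections of all lengths, taken together, produce moduli.

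Finally, the vertices are not allowed to be equilibria of $X$ or $Y$. At a saddle the orbit systems are no longer smooth, so Proposition \ref{P4} does not apply. A substitute for it would extend the finite classification to boundary saddles and to hyperbolic polycycles of smooth vector fields.

\begin{thebibliography}{99}
\bibitem{AGN} K. S. Andrade, O. M. L. Gomide and D. D. Novaes, \emph{Bifurcation diagrams of global connections in Filippov systems}, arXiv:1905.11950.
\bibitem{AAIS} V. I. Arnold, V. S. Afrajmovich, Yu. S. Il'yashenko and L. P. Shil'nikov, \emph{Bifurcation theory}, in Dynamical Systems V, Springer, 1994.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CFL} X. Chen, Z. Fang and T. Li, \emph{Bifurcations of grazing loops of arbitrary tangent multiplicity in piecewise-smooth systems}, arXiv:2605.05939.
\bibitem{dJP} T. de Jong and G. Pfister, \emph{Local Analytic Geometry}, Vieweg, 2000.
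\bibitem{FC1} Z. Fang and X. Chen, \emph{Classifications and bifurcations of tangent points and their loops of planar piecewise-smooth systems}, arXiv:2404.19450.
\bibitem{FC2} Z. Fang and X. Chen, \emph{Bifurcations and explicit unfoldings of grazing loops connecting one high multiplicity tangent point}, arXiv:2404.19455.
\bibitem{F} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.
\bibitem{FPT} E. Freire, E. Ponce and F. Torres, \emph{On the critical crossing cycle bifurcation in planar Filippov systems}, J. Differential Equations 259 (2015).
\bibitem{GWPL} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga, \emph{Topological Stability of Smooth Mappings}, Lecture Notes in Math. 552, Springer, 1976.
\bibitem{Gl} H. Gl\"ockner, \emph{Implicit functions from topological vector spaces to Banach spaces}, Israel J. Math. 155 (2006).
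\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem{GST} M. Guardia, T. M. Seara and M. A. Teixeira, \emph{Generic bifurcations of low codimension of planar Filippov systems}, J. Differential Equations 250 (2011), 1967--2023.
\bibitem{Gu} A. Gulkanov, \emph{A solution of the Hilbert--Arnold problem}, arXiv:2612.11525.
\bibitem{IKS} Yu. Ilyashenko, Yu. Kudryashov and I. Schurov, \emph{Global bifurcations in the two-sphere: a new perspective}, Invent. Math. 213 (2018), 461--506.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Finite cyclicity of elementary polycycles in generic families}, in Concerning the Hilbert 16th Problem, Amer. Math. Soc., 1995.
\bibitem{Ka} V. Kaloshin, \emph{The existential Hilbert 16-th problem and an estimate for cyclicity of elementary polycycles}, Invent. Math. 151 (2003).
\bibitem{KRG} Yu. A. Kuznetsov, S. Rinaldi and A. Gragnani, \emph{One-parameter bifurcations in planar Filippov systems}, Internat. J. Bifur. Chaos 13 (2003).
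\bibitem{Ma} J. N. Mather, \emph{Stability of $C^\infty$ mappings I. The division theorem}, Ann. of Math. 87 (1968).
\bibitem{NS} D. D. Novaes and L. A. Silva, \emph{Unveiling the cyclicity of monodromic tangential singularities: insights beyond the pseudo-Hopf bifurcation}, arXiv:2303.06027.
\bibitem{NTZ} D. D. Novaes, M. A. Teixeira and I. O. Zeli, \emph{The generic unfolding of a codimension-two connection to a two-fold singularity of planar Filippov systems}, Nonlinearity 31 (2018), 2083--2104.
\bibitem{Sa} P. Santana, \emph{Stability and cyclicity of polycycles in non-smooth planar vector fields}, arXiv:2112.11674.
\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\end{thebibliography}

\end{document}
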